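# A direct proof of the existence theorem for decreasing Loewner chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Díaz-Madrigal and Gumenyuk proved that every Herglotz vector field generates a decreasing Loewner chain, which is the unique solution of the Loewner–Kufarev PDE. We give a short proof from first principles that does not use the theory of evolution families. Our one lemma also yields a two-point inequality for univalent functions with nested ranges. Their second main result, the two-point characterization of Loewner chains, follows from this inequality at once.

## 1. Statements and earlier work

Let $\mathbb D$ be the unit disk and $D_r=\{|z|\le r\}$. A prime denotes $\partial/\partial z$. Fix $d\in[1,\infty]$. The definitions below are those of [CDG].

A *generator* is a holomorphic function $\lim_{h\downarrow0}(\phi_h-\mathrm{id})/h$, where $(\phi_h)$ is a continuous one-parameter semigroup of holomorphic self-maps of $\mathbb D$.

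A *Herglotz vector field of order $d$* is a function $G:\mathbb D\times[0,\infty)\to\mathbb C$ such that:

- $G$ is holomorphic in $z$ and measurable in $t$;
- for each compact $K\subset\mathbb D$ and each $T>0$, the function $\max_K|G(\cdot,t)|$ has a majorant in $L^d[0,T]$;
- $G(\cdot,t)$ is a generator for a.e. $t$.

A family $(f_t)_{t\ge0}$ of holomorphic functions on $\mathbb D$ has *order $d$* if for each compact $K\subset\mathbb D$ and each $T>0$ there is a nonnegative $k\in L^d[0,T]$ with
$$|f_t(z)-f_s(z)|\le\int_s^t k(\tau)\,d\tau\qquad(z\in K,\ 0\le s\le t\le T).\tag{1}$$
Such a family is a *Loewner chain* if the $f_t$ are univalent and their ranges increase. It is a *decreasing Loewner chain* if they are univalent, their ranges decrease, and $f_0=\mathrm{id}$.

A *solution* of the Loewner–Kufarev PDE
$$\partial_tF(z,t)=F'(z,t)\,G(z,t)\tag{2}$$
is a continuous function, holomorphic in $z$ and locally absolutely continuous in $t$, that for each $z$ satisfies (2) for a.e. $t$. The exceptional set may depend on $z$, and $F$ need not be bounded or univalent.

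The main theorem is the following.

**Theorem A** ([CDG, Theorem 1.11]). *Let $G$ be a Herglotz vector field of order $d$.*

(i) *For each $z\in\mathbb D$, the problem $\dot w=-G(w,t)$, $w(0)=z$, has a unique maximal solution $w_z$ with values in $\mathbb D$.*

(ii) *For each $t\ge0$, the set $\Omega_t$ of those $z$ for which $w_z(t)$ is defined is a simply connected domain, and $g_t(z)=w_z(t)$ maps it conformally onto $\mathbb D$.*

(iii) *The maps $f_t=g_t^{-1}$ form a decreasing Loewner chain of order $d$, and $F(z,t)=f_t(z)$ is the unique solution of (2) with $F(\cdot,0)=\mathrm{id}$.*

We also prove the following inequality.

**Theorem B.** *Let $\zeta_1,\zeta_2\in\mathbb D$ be distinct and let $K\subset\mathbb D$ be compact. There is $C=C(K,\zeta_1,\zeta_2)$ such that all univalent $f,g:\mathbb D\to\mathbb C$ with $g(\mathbb D)\subset f(\mathbb D)$ satisfy*
$$\max_K|f-g|\le C\big(|f(\zeta_1)-g(\zeta_1)|+|f(\zeta_2)-g(\zeta_2)|\big).$$

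**Corollary C** ([CDG, Theorem 1.13]). *A family $(f_t)$ of univalent functions with increasing (or decreasing) ranges has order $d$ if and only if, for every $T$, there are distinct $\zeta_1,\zeta_2\in\mathbb D$ such that both functions $t\mapsto f_t(\zeta_j)$ are absolutely continuous on $[0,T]$ with derivative in $L^d$.*

Indeed, necessity is clear, and Theorem B gives (1) with $k(t)=C\sum_j|\partial_tf_t(\zeta_j)|$.

### Earlier proofs

The radial and chordal cases of Theorem A are classical; see [P, Ch. 6] and [L, Ch. 4]. There one runs the equation backwards, and monotonicity of $|w|$ or $\operatorname{Im}w$ prevents escape.

The only proof of the general case that I know is the one in [CDG], which later work such as [GHP] quotes. Besides the theory of Carathéodory ODEs [CDG2, §2], it rests on four results:

1. A Herglotz vector field generates an evolution family [BCM1, Theorem 1.1]. Global existence is proved there by comparing pairs of solutions in the hyperbolic metric and analysing their escape times. See [BCM2, AB] for extensions to manifolds.
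2. An evolution family can be differentiated with respect to its initial time [BCM1, Theorem 6.6].
3. Time regularity passes from an evolution family to an associated chain [CDG1, Lemma 3.2].
4. Solutions of (2) are constant along characteristics [CDG, Proposition 2.3]. The proof first uses normal families and Vitali's theorem to make the exceptional set independent of $z$.

The proof of Corollary C in [CDG, §5] uses five auxiliary statements (2.4–2.8), a lemma from [CDG2], and compactness. Its constants depend on the chain. Two-point estimates comparing a self-map of $\mathbb D$ with the identity appear in [CDG, Corollary 2.6] and, with an explicit hyperbolic constant, in Christodoulou and Short [CS].

### What is new

Our proof of Theorem A uses none of results 1–4.

- The analysis of escape times is replaced by a one-line differential inequality along a single trajectory.
- Time regularity follows from the resulting bound and Cauchy's estimate.
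- Results 2 and 4 are both replaced by the single identity (9), summed in two ways. One sum gives existence for the PDE and the other gives uniqueness. No exceptional sets have to be compared.

Beyond basic integration and function theory, the proof needs only the contraction principle.

Theorem B also appears to be new. Its constant does not depend on the functions, and it involves no time parameter.

Several ingredients are known. Inequality (3) and its reformulation through $p$ are the flow-invariance condition and the representation of Aharonov, Elin, Reich and Shoikhet [ARS, AERS]; we include a proof. The backward flow, Picard iteration and formula (5) are classical. Summing small errors over fine partitions is the elementary uniqueness argument familiar from the sewing lemma [FP].

## 2. The lemma

**Lemma.** *Let $H$ be a generator, or let $H=\varphi-\mathrm{id}$ with $\varphi:\mathbb D\to\mathbb D$ holomorphic. Then*
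$$\operatorname{Re}\big(\bar zH(z)\big)\le(1-|z|^2)\operatorname{Re}\big(\bar zH(0)\big)\qquad(z\in\mathbb D).\tag{3}$$
*Equivalently, $H(z)=a-\bar az^2-zp(z)$, where $a=H(0)$ and $p$ is holomorphic with $\operatorname{Re}p\ge0$.*

*Proof.* The function $p(z)=(a-\bar az^2-H(z))/z$ is holomorphic in $\mathbb D$, and
$$|z|^2\operatorname{Re}p(z)=(1-|z|^2)\operatorname{Re}(\bar za)-\operatorname{Re}\big(\bar zH(z)\big).$$
This gives the equivalence. If $H=\varphi-\mathrm{id}$, then $\operatorname{Re}(\bar zH(z))\le|z|-|z|^2$. Hence $\liminf_{|z|\to1}\operatorname{Re}p(z)\ge0$, and $\operatorname{Re}p\ge0$ by the minimum principle. Finally, (3) is preserved by positive multiples and pointwise limits, so it holds for generators. ∎

## 3. Proof of Theorem A

A *trajectory* is a locally absolutely continuous function $w$ from an interval in $[0,\infty)$ to $\mathbb D$ with $\dot w=-G(w,t)$ a.e.

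For any $T>0$ and $R<1$, Cauchy's estimate gives a nonnegative $k\in L^d[0,T]$ with
$$|G(z,t)|+|G'(z,t)|\le k(t)\qquad(z\in D_R,\ \text{a.e. }t\le T).\tag{4}$$
In particular, $G(\cdot,t)$ is $k(t)$-Lipschitz on $D_R$. For continuous $w$, the functions $G(w(t),t)$ and $G'(w(t),t)$ are measurable, as one sees by approximating $w$ by step functions.

### Step 1. Distinct trajectories do not meet

If $u,v$ are trajectories on $[s,t]$, then $\dot u-\dot v=-q\,(u-v)$, where
$$q(\tau)=\int_0^1G'\big(\theta u(\tau)+(1-\theta)v(\tau),\tau\big)\,d\theta$$
is integrable by (4). Therefore
$$u(s)-v(s)=\big(u(t)-v(t)\big)\exp\int_s^tq(\tau)\,d\tau.\tag{5}$$
So two trajectories that agree at one time agree wherever both are defined.

### Step 2. Through every point there is a trajectory going back to time 0

By (3), along any trajectory we have, for a.e. $t$,
$$\frac{d}{dt}\log(1-|w|^2)=\frac{2\operatorname{Re}\big(\bar w\,G(w,t)\big)}{1-|w|^2}\le2|G(0,t)|.$$
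Fix $T>0$ and $0<r<1$, and choose $R\in(r,1)$ with
$$1-R^2<(1-r^2)\exp\Big(-2\int_0^T|G(0,\tau)|\,d\tau\Big).$$
Integrating the differential inequality shows that every trajectory on an interval $[s,t]\subset[0,T]$ satisfies
$$|w(t)|\le r\quad\Longrightarrow\quad|w(s)|<R.\tag{6}$$
From now on $r$ and $T$ are arbitrary, $R$ is chosen in this way, and $k$ is as in (4).

Let $\pi:\mathbb C\to D_R$ be the nearest-point projection, which is 1-Lipschitz. Given $z\in D_r$ and $t\in[0,T]$, define an operator on $C([0,T],\mathbb C)$ by
$$(Aw)(s)=z+\int_s^tG\big(\pi(w(\tau)),\tau\big)\,d\tau.$$
By induction,
$$|A^nu(s)-A^nv(s)|\le\frac1{n!}\Big|\int_s^tk\Big|^n\,\|u-v\|_\infty.$$
So some power of $A$ is a contraction, and $A$ has a fixed point $w$. It satisfies $w(t)=z$ and is a trajectory on any interval where $|w|\le R$. A last time $s<t$ with $|w(s)|=R$ would contradict (6). Hence $w$ is a trajectory on a neighbourhood of $[0,t]$ in $[0,T]$.

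By Step 1, the trajectories with value $z$ at time $t$ glue to a unique maximal one, which we denote by $w(\cdot\,;z,t)$. Taking $t=0$ proves (i).

### Step 3. The chain

Define
$$f_t(z)=w(0;z,t).$$
A trajectory on $[0,t]$ is determined by either of its end values. The possible values at time $t$ fill $\mathbb D$ by Step 2, and those at time $0$ fill $\Omega_t$ by definition. Thus $f_t:\mathbb D\to\Omega_t$ is a bijection with inverse $g_t$.

Let $t\le T$ and $|z|,|\zeta|<r$. Apply (5) to $u=w(\cdot\,;\zeta,t)$ and $v=w(\cdot\,;z,t)$. By (6) we have $|q|\le k$, so $u\to v$ uniformly on $[0,t]$ as $\zeta\to z$. By dominated convergence,
$$\frac{f_t(\zeta)-f_t(z)}{\zeta-z}=\exp\int_0^tq(\tau)\,d\tau\ \longrightarrow\ \exp\int_0^tG'(v(\tau),\tau)\,d\tau.$$
So $f_t$ is holomorphic as well as injective, which proves (ii).

Clearly $f_0=\mathrm{id}$ and the sets $\Omega_t$ decrease. By construction,
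$$f_t(w(t))=f_s(w(s))\quad\text{for every trajectory $w$ on }[s,t].\tag{7}$$
Since $|f_s|<1$, Cauchy's estimate gives $|f_s'|\le1/(1-R)$ on $D_R$. For $z\in D_r$ and $s\le t\le T$, it follows from (7), (6) and (4) that
$$|f_t(z)-f_s(z)|=\big|f_s\big(w(s;z,t)\big)-f_s(z)\big|\le\frac1{1-R}\int_s^tk.\tag{8}$$
Hence $(f_t)$ is a decreasing Loewner chain of order $d$. In particular, $f_t(z)$ is continuous in $(z,t)$.

### Step 4. Existence and uniqueness for the PDE

Let $F$ be any function that is continuous on $\mathbb D\times[0,T]$ and holomorphic in $z$. Then $F'$ is continuous by Cauchy's formula. Put
$$E_z(s,t)=F(z,t)-F(z,s)-\int_s^tF'(z,\tau)\,G(z,\tau)\,d\tau.$$
For fixed $z$, this is additive over adjacent intervals. Moreover, $F$ solves (2) on $[0,T]$ exactly when $E\equiv0$.

Let $w:[s,t]\to D_R$ be a trajectory, and put $z=w(t)$. Integrating the derivative of $\tau\mapsto F(w(\tau),s)$, in which the second argument is frozen, we get
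$$
\begin{aligned}
&F(w(t),t)-F(w(s),s)-E_z(s,t)\\
&\qquad=\int_s^t\Big[F'(z,\tau)\,G(z,\tau)-F'(w(\tau),s)\,G(w(\tau),\tau)\Big]\,d\tau.
\end{aligned}\tag{9}
$$
By (4), the modulus of the integrand is at most
$$\Big(|F'(z,\tau)-F'(w(\tau),s)|+|F'(w(\tau),s)|\,|z-w(\tau)|\Big)\,k(\tau).$$
Here $|z-w(\tau)|\le\int_s^tk$, and $F'$ is bounded and uniformly continuous on $D_R\times[0,T]$. So when $t-s\le\delta$, the right side of (9) has modulus at most $\varepsilon(\delta)\int_s^tk$. The number $\varepsilon(\delta)$ does not depend on $w$, $s$ or $t$, and tends to $0$ with $\delta$.

Now fix $z\in D_r$ and $t\in(0,T]$. Take a partition $0=t_0<\dots<t_n=t$ of mesh $\delta$, choose a trajectory in $D_R$ over each subinterval, and add the identities (9). The right sides sum to at most $\varepsilon(\delta)\int_0^Tk$ in modulus, which tends to $0$ with $\delta$. We make two choices of trajectories, both allowed by (6).

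*Existence.* Let $F(\cdot,\tau)=f_\tau$, and use $w(\cdot\,;z,t_j)$ on $[t_{j-1},t_j]$. By (7) and additivity, the left sides sum to $-E_z(0,t)$. Hence $E_z(0,t)=0$. Since $z$ and $t$ are arbitrary, $(f_t)$ solves (2).

*Uniqueness.* Let $F$ be any solution, so that $E\equiv0$, and use the single trajectory $w(\cdot\,;z,t)$ on every subinterval. The left sides telescope, and we obtain
$$F(z,t)=F(f_t(z),0).$$
If $F(\cdot,0)=\mathrm{id}$, this says that $F(z,t)=f_t(z)$.

This proves (iii) and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We use Koebe's growth and distortion theorems [D, Ch. 2]. They state that, for $u$ univalent on $\mathbb D$,
$$\frac{|z|}{(1+|z|)^2}\le\left|\frac{u(z)-u(0)}{u'(0)}\right|\le\frac{|z|}{(1-|z|)^2},\qquad
\frac{1-|z|}{(1+|z|)^3}\le\left|\frac{u'(z)}{u'(0)}\right|\le\frac{1+|z|}{(1-|z|)^3}.$$
We also use that a holomorphic $p$ with $\operatorname{Re}p\ge0$ satisfies
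$$\frac{1-|z|}{1+|z|}\,|p(0)|\le|p(z)|\le\frac{1+|z|}{1-|z|}\,|p(0)|.\tag{10}$$
This follows from Schwarz's lemma in the form $|p(z)-p(0)|\le|z|\,|p(z)+\overline{p(0)}|$.

Precompose $f$ and $g$ with one disk automorphism, and postcompose them with one affine map. In this way we may assume that $\zeta_1=0$, $\zeta_2=\zeta\ne0$, $f(0)=0$ and $f'(0)=1$. Choose $r<1$ with $K\cup\{\zeta\}\subset D_r$. Write $\lesssim$ for inequality up to a constant depending only on $r$ and $\zeta$. Put
$$\delta=|f(0)-g(0)|+|f(\zeta)-g(\zeta)|,\qquad\varphi=f^{-1}\circ g,\qquad H=\varphi-\mathrm{id}.$$

For $z\in D_r$ and $w\in\mathbb D$, the lower growth bound for $x\mapsto f\big(\frac{x+z}{1+\bar zx}\big)$ and the lower distortion bound for $f$ give
$$|f(w)-f(z)|\ge\frac{(1-|z|^2)\,|f'(z)|}{4}\left|\frac{w-z}{1-\bar zw}\right|\gtrsim|w-z|.$$
Taking $z\in\{0,\zeta\}$ and $w=\varphi(z)$ yields $|H(0)|+|H(\zeta)|\lesssim\delta$.

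Write $H(z)=a-\bar az^2-zp(z)$ as in the Lemma. Then $|a|+|p(\zeta)|\lesssim\delta$, so $|p|\lesssim\delta$ on $D_r$ by (10). Therefore
$$|\varphi(z)-z|\lesssim\delta\qquad(z\in D_r).\tag{11}$$

Fix $z\in D_r$. If $|\varphi(z)|\le(1+r)/2$, the upper distortion bound and (11) give
$$|g(z)-f(z)|=|f(\varphi(z))-f(z)|\lesssim\delta.$$
Otherwise $|\varphi(z)-z|>(1-r)/2$, so (11) gives $1\lesssim\delta$. The growth theorem for $g$ and $f$ then yields
$$|g(z)-g(0)|\lesssim|g'(0)|\lesssim|g(\zeta)-g(0)|\le|f(\zeta)|+\delta\lesssim\delta.$$
Since also $|g(0)|\le\delta$ and $|f(z)|\lesssim1\lesssim\delta$, we again have $|g(z)-f(z)|\lesssim\delta$. ∎

## 5. The converse of Theorem A

This section is not needed above. It shows that the converse, established in [CDG, Theorem 3.2], also requires no evolution families.

**Proposition.** *Every decreasing Loewner chain of order $d$ arises as in Theorem A from a Herglotz vector field of order $d$. The field is unique up to a null set of times.*

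*Proof.* We first show that every holomorphic $H$ satisfying (3) is a generator. Section 3 used the generator property only through (3), so it applies to $G(z,t)=H(z)$. Call the resulting maps $\phi_t$. Time translates of trajectories are trajectories, so (7) gives $\phi_{s+t}=\phi_s\circ\phi_t$. This semigroup is continuous by (8). Its generator is $H$, because $\phi_t(z)-z=\int_0^t\phi_\tau'(z)H(z)\,d\tau$ by Step 4.

Now let $(f_t)$ be a decreasing Loewner chain of order $d$. Let $k_n$ be a majorant in (1) for $K=D_{1-1/n}$ and $T=n$. Almost every $t>0$ has both of the following properties:

- it is a Lebesgue point of every $k_n$ with $n>t$;
- $\partial_tf_t(z)$ exists for every $z$ in a fixed countable dense subset of $\mathbb D$.

At such $t$, the quotients $(f_{t+h}-f_t)/h$ are locally bounded as $h\to0$. By Vitali's theorem they converge to a holomorphic function $\dot f_t$, and $|\dot f_t|\le k_n(t)$ on $D_{1-1/n}$ for $n>t$. Put $G(\cdot,t)=\dot f_t/f_t'$ at these times, and $G(\cdot,t)=0$ at all others.

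Since $f_t'(z)$ is jointly continuous and has no zeros, $G$ is measurable in $t$ and has the required $L^d$ majorants. At the times above, the chain rule gives
$$G(z,t)=\lim_{h\downarrow0}\frac{f_t^{-1}(f_{t+h}(z))-z}{h}.$$
Each $f_t^{-1}\circ f_{t+h}$ is a self-map of $\mathbb D$. By the Lemma, $G(\cdot,t)$ satisfies (3), so it is a generator.

Thus $G$ is a Herglotz vector field of order $d$, and $(f_t)$ solves (2). By the uniqueness in Theorem A, $(f_t)$ is the chain generated by $G$. Finally, for a.e. $t$, equation (2) determines $G(\cdot,t)$ on a countable dense set, and hence on $\mathbb D$. ∎
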